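\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Bott vanishing for K3 surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an ample line bundle on a K3 surface $X$ over an algebraically closed field of any characteristic. If $H$ generates the Picard group, we show that $X$ satisfies Bott vanishing exactly when $H^2=20$ or $H^2\ge 24$. For arbitrary $X$, supersingular surfaces included, we determine all $H$ of large degree with $H^1(X,\Omega_X(H))\neq0$. Over the complex numbers these questions were answered by Totaro.
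\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study Bott vanishing for a K3 surface $X$ over an algebraically closed field $k$ of characteristic $p\geq 0$. An ample line bundle $H$ \emph{satisfies Bott vanishing} if $H^i(X,\Omega_X^j(H))=0$ for all $i>0$ and $j\ge0$. On a K3 surface, the only group in question is
\[
H^1(X,\Omega_X(H))\cong H^1(X,T_X(-H))^*.
\]
Totaro \cite{Tot} raised the problem of deciding which K3 surfaces satisfy Bott vanishing. Our first result solves it for Picard rank one in every characteristic.

\begin{Thm}\label{thm.A}
Let $(X,H)$ be a polarised K3 surface over $k$ such that
\begin{equation}\label{star}
H^2 \text{ divides } H.D \text{ for every } D\in \Pic(X),
\end{equation}
for instance $\Pic(X)=\mathbb{Z}H$. If $H^2=20$ or $H^2\geq 24$, then $jH$ satisfies Bott vanishing for every $j\geq1$. In all other degrees $H^1(X,\Omega_X(H))\neq0$.
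\end{Thm}

For a smooth curve $C\in|H|$, the group $H^1(X,T_X(-H))$ is the kernel of the differential of the Mukai map $(X,C)\mapsto C$, see \cite{Bea}. Hence for genus $g=11$ or $g\geq13$, this map is unramified at every pair satisfying \eqref{star}, whatever the characteristic.

The second result has no assumption on the Picard group. A \emph{genus one fibration} may be elliptic or quasi-elliptic. The \emph{singular subscheme} $\Sigma_F$ of a reduced curve $F\subset X$ is cut out by a local equation of $F$ and its partial derivatives.

\begin{Thm}\label{thm.B}
Let $H$ be an ample line bundle on a K3 surface $X$ over $k$ with $H^2\geq10^5$. Then $H^1(X,\Omega_X(H))\neq0$ if and only if there is a fibre $F$ of a genus one fibration on $X$ such that $H.F\leq4$ and the restriction map
\begin{equation}\label{restriction}
H^0(F,\cO_F(H))\longrightarrow H^0(\Sigma_F,\cO_{\Sigma_F}(H))
\end{equation}
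is not surjective. In particular, $H$ satisfies Bott vanishing if $X$ contains no curve of arithmetic genus one and degree at most $4$.
\end{Thm}

The bound on $H^2$ is independent of $p$, but the answer is not. The singular subscheme of a cuspidal fibre has length $2$ if $p\neq2,3$, length $3$ if $p=3$, and length $4$ if $p=2$. So such a fibre destroys Bott vanishing as soon as $H.F$ is at most $1$, $2$ or $3$, respectively.

\begin{Rem}
Over $\mathbb{C}$, Totaro \cite{Tot} proved Theorem \ref{thm.A} for Picard rank one. He also proved Bott vanishing when $H^2\geq74$ and there is no elliptic curve of degree at most $4$, and he related the remaining failures in large degree to singular fibres. See \cite{FG} for a recent account and for the low degree cases. These results rest on the extension theory of K3 surfaces to threefolds \cite{ABS,CDS}, on Prokhorov's bound for Gorenstein Fano threefolds \cite{Pro}, and on Mukai's program \cite{Fey1,Fey2}, all in characteristic zero. To our knowledge, Theorems \ref{thm.A} and \ref{thm.B} are new for $p>0$. We do not reach Totaro's constant $74$, and we have not tried to optimise the constant $10^5$; see Remark \ref{rem.constant}.
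\end{Rem}

Neither proof uses threefolds. For Theorem \ref{thm.A}, we let a class in $H^1(X,T_X(-H))$ act on the bundles in a two-dimensional moduli space. The action is faithful by Mukai's derived equivalence, and it is zero because two $\Ext$ groups vanish. The Mukai vectors we use, and these two vanishings over $\mathbb{C}$, come from Feyzbakhsh's work \cite{Fey1,Fey2}, where they are obtained by wall-crossing. Here we deduce the vanishings from a convexity argument for Harder--Narasimhan filtrations. For Theorem \ref{thm.B}, we apply the method of Mumford and Reider \cite{Rei} to an extension of $\cO_X(H)$ by $T_X$. The difficulty is that $T_X$ need not be semistable when $p>0$, so we first bound its instability.

\section{Stable sheaves on K3 surfaces}\label{sec.2}

In this section, we collect the facts we need, all of which hold in every characteristic. We identify line bundles with their divisor classes, and we call a smooth rational curve a $(-2)$-curve.

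\subsection{Linear systems}
We have $T_X\cong\Omega_X$, $c_2(X)=24$ and $\rk\Pic(X)\leq22$. By \cite{RS1,Nyg},
\begin{equation}\label{no fields}
H^0(X,T_X)=0 .
\end{equation}
An ample class $H$ is effective and has no higher cohomology \cite[Chapter 2]{Huy}. So \eqref{no fields} gives $H^2(X,\Omega_X(H))=0$, and Bott vanishing reduces to the vanishing of $H^1(X,\Omega_X(H))$. Riemann--Roch gives
\begin{equation}\label{RR}
\chi(\Omega_X(H))=H^2-20,
\end{equation}
and shows that $B$ or $-B$ has a section whenever $B^2\geq-2$. A class in the positive cone is nef (respectively ample) if it is non-negative (respectively positive) on all $(-2)$-curves. We also use the following.
\begin{itemize}
\item[(a)] A non-zero nef divisor of square zero is a multiple of the fibre class of a genus one fibration $X\to\mathbb{P}^1$. The general fibre is integral, no fibre is multiple, and every fibre is on Kodaira's list \cite{RS2}.
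\item[(b)] Reider's theorem holds on $X$ \cite{SB}. In particular, $2B$ is base point free if $B$ is nef and big. An ample class of square at least $10$ is very ample if it has degree at least $3$ on every curve.
\end{itemize}

\subsection{Slope stability}
The Mukai vector of a sheaf $G$ is $v(G)=(r,c_1,s)$, where $r=\rk(G)$ and $s=\ch_2(G)+r$. If $G$ is torsion-free and $\mu_H$-stable, then it is simple, so Serre duality gives
\begin{equation}\label{mukai}
v(G)^2=c_1^2-2rs\geq-2, \qquad\text{and hence}\qquad 2\ch_2(G)\leq c_1^2/r .
\end{equation}
Any torsion-free sheaf has a filtration whose successive quotients are torsion-free and $\mu_H$-stable, with non-increasing slopes. We call these quotients its \emph{stable factors}. The first stable factor of a vector bundle is a saturated subsheaf, so it is locally free.

\subsection{Two-dimensional moduli spaces}
Let $v=(r,cH,s)$ be a primitive Mukai vector with $r>0$ and $v^2=0$. Assume that every $H$-Gieseker semistable sheaf of class $v$ is a $\mu_H$-stable vector bundle, and let $M$ be their moduli space.

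The space $M$ is projective \cite{Lan}. It is non-empty: in characteristic zero this is due to Mukai \cite[Section 5]{Muk}, and in general we lift $(X,H)$ by \cite{Del} and use the properness of the relative moduli space \cite{Lan}. For $E\in M$, the trace $\Ext^2(E,E)\to H^2(\cO_X)$ is dual to $H^0(\cO_X)\to\Hom(E,E)$, so it is an isomorphism. Therefore $M$ is a smooth surface \cite[Section 4.5]{HL}.

Let $\cE$ be a universal bundle on $X\times M$, twisted by a Brauer class from $M$, and let $\pi_X,\pi_M$ be the projections. The bundle $\End(\cE)$ is untwisted. The Atiyah class of $\cE$ in the direction of $X$ lies in $H^1(X\times M,\End(\cE)\otimes\pi_X^*\Omega_X)$. Together with the identity of $\cE$, it defines a morphism
\begin{equation}\label{KS}
\cO_X\oplus T_X[-1]\longrightarrow R\pi_{X*}\End(\cE).
\end{equation}

\begin{Prop}\label{prop.FM}
The morphism \eqref{KS} is an isomorphism on the cohomology sheaves of degree $0$ and $1$.
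\end{Prop}

\begin{proof}
This follows from Mukai's theorem that $\cE$ induces a derived equivalence \cite[Section 4]{Muk}; see also \cite{LO} for $p>0$. We recall the argument, to show that it applies to a twisted family in any characteristic.

Consider the relative $R\mathcal{H}om$ of the two pull-backs of $\cE$ to $X\times M\times M$. \'Etale locally on $M\times M$, it is a complex of bundles in degrees $0,1,2$. It is exact off the diagonal $\Delta$, by stability and $v^2=0$. Since $\Delta$ has codimension two, the complex is a sheaf in degree $2$. Its fibres along $\Delta$ are one-dimensional, so it is a line bundle on a thickening $\Delta'$ of $\Delta$. By relative Serre duality the two families are locally isomorphic over $\Delta'$, hence $\Delta'=\Delta$. It follows that the integral functor from the twisted derived category of $M$ to $D^b(X)$ is fully faithful. It is an equivalence because $\omega_X$ is trivial, so that $D^b(X)$ has no non-trivial semiorthogonal decomposition.

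The inverse sends a skyscraper sheaf $\cO_x$ to the dual of $\cE_x=\cE|_{\{x\}\times M}$. So the groups $\Ext^i(\cE_x,\cE_x)$ have dimensions $1,2,1$, and the Kodaira--Spencer map $T_xX\to\Ext^1(\cE_x,\cE_x)$ is an isomorphism, see \cite[Lemma 4.4]{Bri}. The claim follows by base change.
\end{proof}

\section{Vanishing via vector bundles}\label{sec.3}

In this section, we prove Theorem \ref{thm.A}. We first reduce Bott vanishing to two statements about the bundles in $M$, and then choose a Mukai vector for which both hold.

\subsection{A criterion}

\begin{Prop}\label{prop.criterion}
Let $M$ be as in Section \ref{sec.2}. Suppose every $E\in M$ fits into an exact sequence
\begin{equation}\label{ev}
0\to K_E\to U\otimes\cO_X\to E\to0,
\end{equation}
where $U$ is a vector space, and that
\begin{equation}\label{two}
\Ext^1(E,E(-H))=0,\qquad \Ext^1(K_E,E(-H))=0 .
\end{equation}
Then $H^1(X,T_X(-H))=0$.
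\end{Prop}

\begin{proof}
By Proposition \ref{prop.FM}, the cone of \eqref{KS} has cohomology sheaves only in degrees $\geq2$. Twist by $-H$ and take hypercohomology in degree $2$. We find that cup product with the Atiyah class is an injection
\[
H^1(X,T_X(-H))\hookrightarrow H^2\big(X\times M,\End(\cE)(-H)\big),\qquad e\mapsto e\cup\at(\cE).
\]
For all $E\in M$ we have $\Hom(E,E(-H))=\Ext^1(E,E(-H))=0$. By base change, the target is therefore the space of sections of a vector bundle on $M$ whose fibre at $E$ is $\Ext^2(E,E(-H))$. The value of the section $e\cup\at(\cE)$ at $E$ is $e\cup\at(E)$.

Atiyah classes commute with morphisms, and the trivial bundle has Atiyah class zero. So $e\cup\at(E)$ lies in the kernel of
\[
\Ext^2(E,E(-H))\to\Ext^2(U\otimes\cO_X,E(-H)).
\]
This kernel is a quotient of $\Ext^1(K_E,E(-H))=0$. As $M$ is reduced, the section is zero, and so is $e$.
\end{proof}

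\subsection{Roots and chords}
Assume \eqref{star} for the rest of this section, and write $H^2=2n$. The \emph{class} of a sheaf with Mukai vector $(r,c_1,s)$ is $(r,c,s)\in\mathbb{Z}^3$, where $c=H.c_1/H^2$. If $r>0$, its slope is $c/r$, and we attach to it the point
\[
(x,y)=\Big(\frac cr,\ \frac{s}{nr}\Big)\in\mathbb{R}^2 .
\]
A \emph{root} is a triple of integers $(r,c,s)$ with $r>0$ and $rs=nc^2+1$. By \eqref{mukai} and the Hodge index theorem, a $\mu_H$-stable sheaf satisfies $rs\leq nc^2+1$. So either its class is a root, or its point lies on or below the parabola $y=x^2$. A stable sheaf of class $(1,0,1)$ has $c_1=0$ and $\ch_2=0$, so it is $\cO_X$.

For real numbers $\alpha<\beta$, consider the additive function
\[
\lambda(r,c,s)=\frac sn-(\alpha+\beta)c+\alpha\beta r=r\big(y-x^2-(x-\alpha)(\beta-x)\big).
\]
It vanishes on the chord of the parabola with endpoints $(\alpha,\alpha^2)$ and $(\beta,\beta^2)$. We say that a root \emph{obstructs} $[\alpha,\beta]$ if its slope lies in $[\alpha,\beta]$ and $\lambda\geq0$, that is,
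\begin{equation}\label{obstruct}
n(c-\alpha r)(\beta r-c)\leq1 .
\end{equation}
Suppose a stable sheaf has slope in $[\alpha,\beta]$ and its class is not an obstructing root. Then it has $\lambda\leq0$, with equality only if its point is an endpoint of the chord.

\begin{Lem}\label{lem.chord}
Let $F$ and $G$ be $\mu_H$-stable bundles whose points are $(\beta,\beta^2)$ and $(\alpha,\alpha^2)$, with $\alpha<\beta$. If no root obstructs $[\alpha,\beta]$, then $\Ext^1(F,G)=0$.
\end{Lem}

\begin{proof}
Take an extension $0\to G\to W\to F\to0$. The stable factors of $W$ have slopes in $[\alpha,\beta]$, and $\lambda(W)=0$. So each of them lies at an endpoint of the chord. The first factor $W_1$ has slope bigger than $\alpha$, hence equal to $\beta$, and it is not contained in $G$. Thus $W_1\to F$ is a non-zero map of stable bundles of the same slope. It is an isomorphism, and the extension splits.
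\end{proof}

From now on, let $n=10$ or $n\geq12$. We fix an integer $m$ with
\begin{equation}\label{m}
m\geq3,\qquad m\nmid n+1,\qquad n\geq2m+2
\end{equation}
as follows. If $n=10$, take $m=3$. If $n\geq12$ and $60\nmid n+1$, one of $3,4,5$ will do. If $60\mid n+1$, take $m=(n-3)/2$.

\begin{Lem}\label{lem.roots}
No root obstructs $I_1=[\frac1m-1,\frac1m]$ or $I_2=[\frac1m-1,-\frac mn]$. The only root which obstructs $I_3=[-\frac mn,\frac1m]$ is $(1,0,1)$, and it has $\lambda=0$.
\end{Lem}

\begin{proof}
For a root $(r,c,s)$, the rank $r$ is prime to both $c$ and $n$. A root of slope $\frac1m$ or $\frac1m-1$ would have $r=m$ and $m\mid n+1$. A root of slope $-\frac mn$ would have $r=1$, although $0<m<n$. So no root has the slope of an endpoint, and for an obstructing root both factors in \eqref{obstruct} are positive. Put $a=mc+(m-1)r$.

For $I_1$, put $b=r-mc$. Then \eqref{obstruct} reads $nab\leq m^2$. But $a+b=mr$, so $ab\geq m-1$, which contradicts \eqref{m}.

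For $I_3$, the inequality reads $(nc+mr)(r-mc)\leq m$. The first factor exceeds $m$ if $c>0$, and the second does if $c<0$. If $c=0$, the root is $(1,0,1)$ and equality holds.

For $I_2$, put $b=-mr-nc$. The inequality reads $ab\leq m$, so $a+b\leq m+1$ and
\begin{equation}\label{I2}
r\big(n(m-1)-m^2\big)=na+mb\leq nm+m .
\end{equation}
The slope lies in $(-1,0)$, so $r\geq2$. If $r=2$, then $c=-1$ and $n$ is odd, so $n\geq\max\{13,2m+3\}$. This gives $ab=(m-2)(n-2m)>m$, a contradiction. If $r\geq3$, then \eqref{I2} gives $n(2m-3)\leq3m^2+m$, which fails for $n\geq\max\{12,2m+2\}$. Finally, for $(n,m)=(10,3)$, inequality \eqref{I2} forces $r=3$, but $3\nmid10c^2+1$.
\end{proof}

\subsection{The bundles}
Define
\[
(r,c,s)=\frac{(m^2,\,m,\,n)}{\gcd(m,n)},\qquad v=(r,cH,s).
\]
The vector $v$ is primitive and $v^2=0$. The primitive classes $w_+=(r,c,s)$ and $w_-=(s,-c,r)$ lie at the two endpoints of the chord over $I_3$, and $w_++w_-=(r+s)(1,0,1)$.

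\begin{Prop}\label{prop.bundles}
Let $E$ be an $H$-Gieseker semistable sheaf with Mukai vector $v$.
\begin{itemize}
\item[(a)] The sheaf $E$ is a $\mu_H$-stable vector bundle.
\item[(b)] There is an exact sequence \eqref{ev} in which $K_E$ is a $\mu_H$-stable bundle of class $w_-$.
\end{itemize}
\end{Prop}

\begin{proof}
There is no root of slope $\frac1m$. So the stable factors of $E$ lie on or below the parabola, and then on it, because $E$ does. Their classes are thus positive multiples of the primitive class $w_+$, and there is only one factor. The double dual of $E$ is also stable of slope $\frac1m$. It cannot lie above the parabola, so it equals $E$. This proves (a).

Since $H^2(E)=0$, we can choose $U\subset H^0(E)$ of dimension $\chi(E)=r+s$. Let $K$ and $I$ be the kernel and the image of $U\otimes\cO_X\to E$. We have $\rk(K)\geq s$, and $0\leq c(I)\leq c$ by stability of $E$. So $K$ has slope at least $-\frac cs=-\frac mn$. Let $K_1\neq0$ be the step of the Harder--Narasimhan filtration of $K$ which collects the slopes $\geq-\frac mn$, and set $W=(U\otimes\cO_X)/K_1$.

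The stable factors of $K_1\subset U\otimes\cO_X$ have slopes in $[-\frac mn,0]$. The sheaf $W$ is a globally generated extension of $I$ by $K/K_1$. So it is torsion-free, and its stable factors have slopes in $[0,\frac1m]$. For the interval $I_3$ we have $\lambda(K_1)+\lambda(W)=0$. By Lemma \ref{lem.roots}, every stable factor of $K_1$ or $W$ is therefore $\cO_X$ or lies at an endpoint of the chord.

Since $H^0(K)=0$, the first factor of $K_1$ is not $\cO_X$. Hence $K_1$ has class $jw_-$ for some integer $j\geq1$. Comparing degrees, $W$ has class $jw_++i(1,0,1)$ with $i\geq0$. Comparing ranks, $j=1$ and $i=0$. By primitivity, $K_1$ and $W$ are stable. The non-zero map $W\to E$ is then injective. It is an isomorphism, as both sheaves have the same class. Thus $K=K_1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $H^2=20$ or $H^2\geq24$. By Proposition \ref{prop.bundles}, the bundles $E$, $K_E$ and $E(-H)$ are stable and lie on the parabola, with slopes $\frac1m$, $-\frac mn$ and $\frac1m-1$. Lemmas \ref{lem.chord} and \ref{lem.roots} give \eqref{two}, so $H^1(T_X(-H))=0$ by Proposition \ref{prop.criterion}.

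By \eqref{star} and Reider's theorem, $H$ is very ample. Take a smooth curve $C\in|H|$, with normal sequence
\[
0\to\cO_C(-H)\to T_X|_C\to\cO_C(H)\to0 .
\]
It shows that $H^0(T_X(-jH)|_C)=0$ for $j\geq2$. A non-zero section for $j=1$ would split the sequence. This is impossible, since $H^0(T_X|_C)$ injects into $H^1(T_X(-H))=0$. Hence $H^1(T_X(-(j+1)H))$ injects into $H^1(T_X(-jH))$ for all $j\geq1$, and all these groups vanish.

If $H^2<20$, then $H^1(\Omega_X(H))\neq0$ by \eqref{RR}. If $H^2=22$, the group is non-zero for every primitively polarised K3 surface in characteristic zero \cite[Section 3]{Tot}. As $H$ is primitive by \eqref{star}, the case $p>0$ follows by lifting $(X,H)$ \cite{Del} and semicontinuity.
\end{proof}

\section{Polarisations of large degree}\label{sec.4}

In this section, we prove Theorem \ref{thm.B}. We drop the assumption \eqref{star} and put $d=H^2\geq10^5$. Until Section \ref{sec.fibrations}, we assume that
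\begin{equation}\label{five}
H.F\geq5\quad\text{for every fibre $F$ of a genus one fibration on $X$.}
\end{equation}
Thus every non-zero nef divisor of square zero has degree at least $5$.

For a real class $B$, let $|B|=\sqrt{(H.B)^2/d-B^2}$ be the norm of its projection to $H^\perp$. The Hodge index theorem gives
\begin{equation}\label{hodge}
B_1.B_2\leq\frac{(H.B_1)(H.B_2)}{d}+|B_1|\,|B_2| .
\end{equation}

\subsection{Twisted vector fields along curves}
Let $A$ be a line bundle on $X$, let $R\subset X$ be an integral curve, and let $\varphi\colon A|_R\to T_X|_R$ be non-zero. We call $\varphi$ \emph{transverse} to $R$ if its composite with $T_X|_R\to\cO_R(R)$ is non-zero, and \emph{tangent} otherwise.

\begin{Lem}\label{lem.curve}
We have $A.R\leq R^2+4$. If $\varphi$ is transverse, then $A.R\leq R^2$. If $\varphi$ is tangent to a $(-2)$-curve $R$, then it has exactly $2-A.R$ zeros, counted with multiplicity.
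\end{Lem}

\begin{proof}
The last two claims are clear. So let $\varphi$ be tangent. Locally it is a derivation of $\cO_R$. Write it as $h\,\partial_t$ on a branch of the normalisation $\widetilde R$ with parameter $t$ and conductor exponent $\gamma$. Both $t^{\gamma}$ and $t^{\gamma+1}$ lie in the completed local ring of $R$, and one of $\gamma,\gamma+1$ is non-zero in $k$. So $h$ has a pole of order at most $\gamma$. The exponents $\gamma$ add up to $2(p_a(R)-g(\widetilde R))$. Hence
\[
A.R\leq\deg T_{\widetilde R}+2p_a(R)\leq R^2+4. \qedhere
\]
\end{proof}

\begin{Lem}\label{lem.lines}
Let $Y$ be $X$ or an effective divisor on $X$. Let $\varphi\colon A|_Y\to T_X|_Y$ be non-zero on every integral curve in $Y$, and set $D=H-A$. Then the $(-2)$-curves in $Y$ on which $D$ is negative form a disjoint collection $R_1,\dots,R_\nu$ with $\nu\leq21$, $H.R_i=1$ and $D.R_i=-1$. Put
\[
N=R_1+\dots+R_\nu,\qquad Q=D-\tfrac12N .
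\]
Then $Q.R\geq0$ for every $(-2)$-curve $R\subset Y$, with strict inequality if $\varphi$ is transverse to $R$. Moreover,
\begin{equation}\label{DQ}
Q.N=0,\qquad D^2=Q^2-\tfrac\nu2,\qquad H.D=H.Q+\tfrac\nu2 .
\end{equation}
\end{Lem}

\begin{proof}
If $D.R_i<0$, then $1\leq H.R_i<A.R_i\leq2$. So $H.R_i=1$ and $D.R_i=-1$, and $\varphi$ is tangent to $R_i$ without zeros. If two such curves met, they would have a common tangent line there. Their sum would then be nef of degree $2$, contradicting \eqref{five} or the Hodge index theorem. So they are disjoint, and $\nu\leq\rk\Pic(X)-1$. We have $Q.R_i=0$, which gives \eqref{DQ}.

Let $R\subset Y$ be another $(-2)$-curve. Put $a_i=R.R_i$ and $a=\sum a_i$, so that
\[
Q.R=H.R-A.R-\tfrac a2 .
\]
If $a=0$, then $Q.R=D.R\geq0$, and $Q.R\geq3$ in the transverse case. We show that $Q.R>0$ if $a>0$.

Suppose first that $\sum a_i^2\leq5$. If some $a_i$ equals $1$, then $\varphi$ is transverse to $R$ at the point $R\cap R_i$, so $Q.R\geq1+2-\frac52>0$. Otherwise $a=a_i=2$ for a single $i$. Then $R+R_i$ is nef of square zero, so $H.R\geq4$ and $Q.R\geq4-2-1>0$.

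Now suppose $\sum a_i^2\geq6$, so $a\geq3$, and assume $Q.R\leq0$. The class $B=R+\frac12\sum a_iR_i$ satisfies
\[
B^2=\tfrac12\sum a_i^2-2\geq\tfrac16\sum a_i^2\geq\frac{a^2}{126},\qquad 0<H.B\leq a+2\leq\frac{5a}{3}.
\]
The Hodge index theorem gives $d\leq350$, a contradiction.
\end{proof}

\subsection{The instability of the tangent bundle}

\begin{Prop}\label{prop.unstable}
Let $A\to T_X$ be a non-zero map from a line bundle with $H.A>0$. Then $A^2\leq-4$ and
\[
H.A\leq\frac{4d+44}{9}<0.4445\,d .
\]
\end{Prop}

\begin{proof}
By \eqref{no fields} and $H.A>0$, neither $A$ nor $-A$ has a section, so $A^2\leq-4$. For the second claim we may assume $A$ is saturated. Then Lemma \ref{lem.lines} applies with $Y=X$.

\textbf{Step 1.} For every nef and big divisor $B$ we have
\begin{equation}\label{bpf}
A.B\leq2B^2+2 .
\end{equation}
Indeed, $2B$ is base point free and big, so its general member is irreducible \cite[Th\'eor\`eme 6.3]{Jou}. Write it as $jR$ with $R$ integral and $R^2\geq2$. Lemma \ref{lem.curve} gives
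\[
2A.B\leq j(R^2+4)\leq j^2R^2+4=4B^2+4 .
\]

\textbf{Step 2.} We show that $Q$ is nef and big. For $t\in[0,1]$, put
\[
Q_t=H-tA-\theta(t)N,\qquad\theta(t)=\max\{0,t-\tfrac12\}.
\]
This is a piecewise linear path through $H$, $H-\frac12A$ and $Q$. By Lemmas \ref{lem.curve} and \ref{lem.lines}, every $Q_t$ is non-negative on all $(-2)$-curves. So it suffices to prove $Q_t^2>0$ for all $t$.

Assume not. Let $t_0$ be the first zero of $Q_t^2$, and put $q=Q_{t_0}$. The classes $Q_t$ with $t\leq t_0$ are nef. Moreover $q\neq0$, since $(H-\theta(t_0)N)^2>0>A^2$. We claim that
\begin{equation}\label{ray}
A.q\leq\tfrac45H.q .
\end{equation}
If the ray of $q$ is rational, it contains an integral fibre $F$ of a genus one fibration. Then \eqref{ray} follows from $A.F\leq4$ and \eqref{five}.

Otherwise, the segment of the path just before $t_0$ spans a rational plane of signature $(1,1)$ whose isotropic rays are irrational. By Pell's equation, this plane contains integral classes $B_j$ of constant positive square whose rays converge to that of $q$. For large $j$, the class $B_j$ is a positive multiple of some $Q_t$ with $t<t_0$, so it is nef. Now $A.B_j$ is bounded above by \eqref{bpf}, while $H.B_j\to\infty$. Hence $A.q\leq0$, and \eqref{ray} holds again.

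We have $H.N\leq21$, $|N|^2\leq43$ and $|q|=H.q/\sqrt d$. So \eqref{hodge} gives $N.q\leq0.03\,H.q$. Therefore
\[
0=q^2=H.q-t_0\,A.q-\theta(t_0)\,N.q\geq(1-0.8-0.015)\,H.q>0,
\]
a contradiction.

\textbf{Step 3.} Apply \eqref{bpf} to $B=2Q$. Since $A.Q=H.Q-Q^2$, we get $H.Q\leq5Q^2+1$. By \eqref{DQ},
\[
H.Q=d-H.A-\tfrac\nu2,\qquad Q^2=d-2H.A+A^2+\tfrac\nu2 .
\]
Thus $9H.A\leq4d+5A^2+3\nu+1\leq4d+44$.
\end{proof}

\subsection{The extension bundle}
A non-zero class in $H^1(X,T_X(-H))$ defines a non-split extension
\begin{equation}\label{extension}
0\to T_X\to V\to\cO_X(H)\to0,\qquad c_1(V)=H,\quad 2\ch_2(V)=d-48 .
\end{equation}
Let $A\subset V$ be a saturated line bundle which is not contained in $T_X$. The map $A\to\cO_X(H)$ vanishes along an effective divisor $D$ of class $H-A$. We have $D\neq0$ because \eqref{extension} does not split. Over $D$, the inclusion of $A$ gives a map $\varphi\colon A|_D\to T_X|_D$, and it is non-zero on every component as $A$ is saturated. So Lemma \ref{lem.lines} applies with $Y=D$ and defines a class $Q$.

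\begin{Lem}\label{lem.big}
The class $Q$ is nef, and $H.Q\geq\sqrt{d/2}$.
\end{Lem}

\begin{proof}
The $\mathbb{Q}$-divisor $Q$ is effective and has the same support as $D$. It is non-negative on its $(-2)$-components, so it is nef. By \eqref{DQ}, $Q^2\in\frac12\mathbb{Z}$. By the Hodge index theorem, it is therefore enough to exclude $Q^2=0$.

If $Q^2=0$, the support of $D$ is a union of whole fibres of a genus one fibration. Let $F$ be one of them. Then $D.F=0$, so $A.F=H.F\geq5$. By Lemma \ref{lem.curve}, $F$ is not integral. So its components $R$ are $(-2)$-curves with $Q.R=0$, and $\varphi$ is tangent to all of them by Lemma \ref{lem.lines}. In particular, $\varphi$ vanishes wherever two components cross transversally.

If $F$ has type $\mathrm{III}$ or $\mathrm{IV}$, Lemma \ref{lem.curve} gives $A.F\leq4$ or $A.F\leq3$. In the other cases $F_{\mathrm{red}}$ has normal crossings, and every component satisfies
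\[
A.R\leq2-(F_{\mathrm{red}}-R).R=-F_{\mathrm{red}}.R .
\]
Summing with multiplicities gives $A.F\leq0$. Each case contradicts $A.F\geq5$.
\end{proof}

\begin{Prop}\label{prop.main}
If $d\geq10^5$ and \eqref{five} holds, then $H^1(X,T_X(-H))=0$.
\end{Prop}

\begin{proof}
Assume there is a non-split extension \eqref{extension}. By \eqref{mukai}, the stable factors $G_i$ of $V$ satisfy
\begin{equation}\label{sum}
\sum_i\frac{c_1(G_i)^2}{\rk(G_i)}\geq d-48 .
\end{equation}
In particular, $V$ is not stable.

Suppose the last factor has rank one, and call its first Chern class $C$. Then $H.C\leq d/3$. So the map $V\to C$ does not factor through $\cO_X(H)$, and it is non-zero on $T_X$. Dualising gives a non-zero map $-C\to T_X$. By Proposition \ref{prop.unstable}, there are two possibilities:
\begin{equation}\label{C}
0\leq H.C\leq\tfrac d3,\qquad\text{or}\qquad -0.4445\,d<H.C<0\ \text{ and }\ C^2<0 .
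\end{equation}
In both cases $C^2\leq d/9$.

\textbf{Step 1.} The first factor has rank one. Otherwise the ranks are $(2,1)$, and \eqref{sum} reads
\[
\tfrac32C^2-H.C\geq\tfrac d2-48 .
\]
The left side is at most $0$ in the first case of \eqref{C}, and at most $0.4445\,d$ in the second. Both are impossible. So the first factor is a saturated line bundle $A$ with $H.A\geq d/3$. The rest is either one factor of rank two, or two factors of rank one with first Chern classes $B$ and $C$.

\textbf{Step 2.} The line bundle $A$ is not contained in $T_X$. Otherwise $A^2<0$ and $H.A<d/2$ by Proposition \ref{prop.unstable}. A factor of rank two then contributes at most $2d/9$ to \eqref{sum}. Two factors of rank one satisfy $0<H.B<d/2$, so they contribute at most $d/4+d/9$. Both contradict \eqref{sum}.

Thus $A=H-D$ as in Lemma \ref{lem.big}, and
\begin{equation}\label{range}
\sqrt{d/2}\leq H.Q\leq H.D\leq\tfrac23d .
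\end{equation}

\textbf{Step 3.} Suppose all factors have non-negative degree, and put $u=H.D/d$. The Hodge index theorem and \eqref{sum} give $(1-u)^2d+u^2d\geq d-48$, that is,
\begin{equation}\label{u}
u(1-u)\,d\leq24 .
\end{equation}
Hence $H.D\leq72$, which contradicts \eqref{range}.

\textbf{Step 4.} We are left with three factors of rank one and $H.C<0$. Put $P=-C$, so that $B=D+P$. Inequality \eqref{sum} becomes
\begin{equation}\label{last}
H.D\leq24+D^2+D.P+P^2 .
\end{equation}
Define
\[
\tau=\frac{H.P}{d},\qquad x=\frac{H.Q}{d},\qquad y=\frac{|Q|}{\sqrt d},\qquad \kappa=-P^2>0 .
\]
We have $0<\tau<0.4445$ by \eqref{C}. We have $0\leq y\leq x$ since $Q$ is nef, and $x\leq\frac{1-\tau}{2}$ since $H.B\leq H.A$. By \eqref{hodge},
\[
Q.P+P^2\leq\tau xd+y\sqrt d\,\big(\tau\sqrt d+\sqrt\kappa\big)-\kappa\leq\tau(x+y)d+\tfrac14y^2d .
\]
The map $P\to V^*$ has finitely many zeros, and $V^*|_{R_i}$ is filtered by line bundles of degrees $-1,2,-2$. So $P.R_i\leq2$ and $D.P\leq Q.P+\nu$. Substitute these bounds and \eqref{DQ} into \eqref{last}. The terms in $\nu$ cancel, and we obtain
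\begin{equation}\label{f}
f:=x(1-\tau-x)-\tau y+\tfrac34y^2\leq\frac{24}{d}.
\end{equation}

If $x\leq\frac23\tau$, then $f$ decreases in $y$ on $[0,x]$, so $f\geq x(1-2\tau-\frac x4)\geq0.035\,x$. If $x>\frac23\tau$, then
\[
f\geq x(1-\tau-x)-\tfrac13\tau^2\geq x\big(1-\tfrac32\tau-x\big)\geq x\big(\tfrac12-\tau\big)\geq0.035\,x .
\]
In both cases \eqref{f} gives $x<0.007$. On the other hand, $y\leq x$ gives $f\geq x(0.111-x)$, which is increasing in $x$ in this range. By \eqref{range}, $x\geq1/\sqrt{2d}$. Therefore
\[
fd\geq0.111\sqrt{d/2}-\tfrac12>24,
\]
which contradicts \eqref{f}.
\end{proof}

\subsection{Fibrations of small degree}\label{sec.fibrations}
We now drop \eqref{five}. Let $\pi\colon X\to\mathbb{P}^1$ be a genus one fibration whose fibres $F$ have degree $H.F\leq4$. All fibres are reduced, because a non-reduced Kodaira fibre has at least six components counted with multiplicity.

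\begin{Lem}\label{lem.fibre}
For each fibre $F$, the group $H^1(F,\Omega_X(H)|_F)$ is isomorphic to the cokernel of \eqref{restriction}.
\end{Lem}

\begin{proof}
Both $\omega_F$ and the conormal bundle of $F$ are trivial, and $H^1(\cO_F(H))=0$. So the conormal sequence identifies our group with $H^1(\Omega_F(H))$. The natural map $\Omega_F\to\omega_F\cong\cO_F$ has kernel of finite length, and its image is the ideal $I$ of $\Sigma_F$. Hence the group is $H^1(I(H))$, which is the cokernel of \eqref{restriction}.
\end{proof}

\begin{Lem}\label{lem.leray}
If $d\geq2280$ and $R^1\pi_*\Omega_X(H)=0$, then $H^1(X,\Omega_X(H))=0$.
\end{Lem}

\begin{proof}
Choose $j$ so that $L=H-jF$ satisfies $32<L^2\leq40$. Then $j\geq(d-40)/8\geq280$.

We first check that $L$ is ample. It lies in the positive cone, as $L.F>0$. Suppose $L.R\leq0$ for a $(-2)$-curve $R$. Then $a=R.F$ is positive. The class $aR+2F$ lies in the positive cone, has square $2a^2$, and has $L$-degree at most $8$. The Hodge index theorem gives $L^2\leq32$, a contradiction.

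So $3L$ is very ample. Take a smooth curve $\Gamma\in|3L|$. By \eqref{no fields} and the conormal sequence of $\Gamma$,
\[
h^0(\Omega_X(L))\leq h^0(\Omega_X(L)|_\Gamma)\leq h^0(\cO_\Gamma(4L))=\tfrac{15}{2}L^2 .
\]
By \eqref{RR}, $h^1(\Omega_X(L))\leq\frac{13}2L^2+20\leq280$. Hence the vector bundle $\mathcal{V}=\pi_*\Omega_X(L)$ on $\mathbb{P}^1$ has $h^1(\mathcal{V})\leq280$, and all its summands have degree at least $-281$. Thus $\pi_*\Omega_X(H)=\mathcal{V}(j)$ has no $H^1$. The claim follows from the Leray spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Suppose \eqref{restriction} is not surjective for some fibre $F$ with $H.F\leq4$. The class $H-F$ is effective, so $H^2(\Omega_X(H-F))=0$ by Serre duality and \eqref{no fields}. Hence $H^1(\Omega_X(H))$ surjects onto $H^1(\Omega_X(H)|_F)$, which is non-zero by Lemma \ref{lem.fibre}.

Conversely, suppose there is no such fibre. If \eqref{five} holds, we apply Proposition \ref{prop.main}. Otherwise there is a genus one fibration $\pi$ with fibres of degree at most $4$. Lemma \ref{lem.fibre} and base change give $R^1\pi_*\Omega_X(H)=0$, and we apply Lemma \ref{lem.leray}.
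\end{proof}

\begin{Rem}\label{rem.constant}
If $T_X$ is $\mu_H$-semistable, then Theorem \ref{thm.B} holds for $H^2\geq2280$. In that case Proposition \ref{prop.unstable} is not needed, and Steps 2 and 4 in the proof of Proposition \ref{prop.main} are vacuous. Moreover, \eqref{range} and \eqref{u} are already incompatible for $d>1201$.
\end{Rem}

\end{document}
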